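# Faces of random graph embeddings: extremal multistars, a sharp degree bound, and the Mauk–Stahl conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact minimum and maximum of the expected number of faces of a random embedding of a multistar with a given number of nonleaf edges. We then show that every simple graph has at most $\sum_v(2\ln d_v+15)/d_v$ expected faces, where $d_v$ is the degree of $v$. The coefficient 2 is optimal, and the bound proves the Mauk–Stahl conjecture on complete graphs. We also prove the sharp bound $2n/3$ for simple graphs of order $n$, connected or not. Finally, we determine the expectation up to $o(1)$ for complete graphs and for $G(n,p)$ with $np\ge 2\ln^5n$.

## 1. Introduction

Graphs are finite and loopless, and may be disconnected. Isolated vertices are discarded. A *dart* is a directed edge, and $\bar e$ is the reverse of the dart $e$. A *random embedding* chooses independently, for each vertex $v$, a uniform cyclic permutation $\pi_v$ of the $d_v$ darts leaving $v$. Its *faces* are the cycles of the permutation $e\mapsto\pi_{\mathrm{head}(e)}(\bar e)$.

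Let $F$ be the number of faces and put $\Phi(G)=\mathbb E F$. We write $n$, $m$ and $\delta$ for the order, the number of edges and the minimum degree. As usual, $H_k$ is the harmonic number and $\gamma$ is Euler's constant.

For a partition $\lambda\vdash d$, the *multistar* of type $\lambda$ has a centre joined to its $i$th outer vertex by $\lambda_i$ edges. Let $M(\lambda)$ be its expected number of faces. Equivalently, $M(\lambda)$ is the expected number of cycles in the product of a uniform $d$-cycle and a fixed permutation of type $\lambda$. Parts equal to 1 do not affect $M$.

### Previous results

**Multistars.** Campion Loth, Halasz, Masařík, Mohar and Šámal [1] showed that the dipole has $M((d))=\Delta_d:=H_{d-1}+\lceil d/2\rceil^{-1}$. Their main theorem states that
$$|M(\lambda)-\Delta_d|<\frac1{d+1}$$
when $\lambda\vdash d$ has no part 1. Exact formulas for bouquets and dipoles appear in [11]. Campion Loth and Rattan [4] treat products of any two fixed-point-free classes, with a bounded error.

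**General graphs.** From their theorem, the authors of [1] derived a bound on $\Phi$ by a sum of logarithms of back-degrees. They conjectured that $\Phi=O(n)$ for simple graphs. Campion Loth and Mohar [3] proved $\Phi<\pi^2n/6$ for simple graphs. For multigraphs they proved $\Phi\le n+\sum_vH_{\mu_v}$, where $\mu_v$ is the largest edge multiplicity at $v$. They conjectured $\Phi\le n/3+1$ for (connected) simple graphs. Ulrigg [10] cites further work of Chen and Gao on expected face counts. I was unable to consult it, so the comparison of linear bounds below is with [3].

**Complete and random graphs.** Mauk and Stahl [5] conjectured that $\Phi(K_n)\le2\ln n+O(1)$. The best bounds I know are those of [2]:
$$\tfrac12\ln n-2<\Phi(K_n)\le3.65\ln n\quad(n\text{ large}),\qquad \mathbb E\,\Phi(G(n,p))\le H_n^2+1/p.$$
Conjecture 1.13 of [2] predicts $\mathbb E\,\Phi(G(n,p))=(1+o(1))\ln(n^2p)$. Earlier, Stahl [6] predicted that $\Phi$ is close to $H_{2m}$ for almost all graphs.

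### New results

The first theorem is the optimal form of the main theorem of [1]. For $d\ge5$, let $\lambda^-$ be the unique partition of $d$ of the form $3^j\,a$ with $a\in\{3,5,7\}$, and let
$$\lambda^+=\begin{cases}2^{d/2}&d\text{ even},\\ 2^{(d-3)/2}\,3&d\equiv1\pmod4,\\ 2^{(d-5)/2}\,5&d\equiv3\pmod 4.\end{cases}$$

**Theorem 1.** If $d\ge5$ and $\lambda\vdash d$ has no part 1, then $M(\lambda^-)\le M(\lambda)\le M(\lambda^+)$. If $\lambda$ has $a_2$ parts equal to 2, then, uniformly in $\lambda$,
$$M(\lambda)=\Delta_d+\frac{a_2}{d(d+1)}+O(d^{-2}).$$

Thus the endpoints of the optimal interval are $\Delta_d-O(d^{-2})$ and $\Delta_d+\frac1{2d}+O(d^{-2})$.

Our main result concerns arbitrary graphs.

**Theorem 2.** Every loopless multigraph satisfies
$$\Phi(G)\le\sum_v\frac{\mu_v}{d_v}\Bigl(\ln\frac{d_v^2}{\mu_v}+15\Bigr).$$
In particular, every simple graph satisfies $\displaystyle\Phi(G)\le\sum_v\frac{2\ln d_v+15}{d_v}$.

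**Corollary 3.**

1. The Mauk–Stahl conjecture holds.
2. A simple graph with $\delta\ge71$ has $\Phi<n/3$.
3. For fixed $\alpha>0$, simple graphs with $\delta\ge\alpha n$ have $\Phi=\Theta_\alpha(\ln n)$.

**Theorem 4.** Every simple graph satisfies $\Phi(G)\le2n/3$. Equality holds exactly when every component is a triangle.

**Theorem 5.** If $2\ln^5n/n\le p\le1$, then
$$\mathbb E\,\Bigl|\Phi(G(n,p))-\bigl(\ln(n^2p)+\gamma-\tfrac32\bigr)\Bigr|\longrightarrow0 .$$
In particular, $\Phi(K_n)=2\ln n+\gamma-\frac32+o(1)$.

Theorem 5 proves a stronger form of Conjecture 1.13 of [2] in this range of $p$. We deduce it from a statement about expanders, Theorem 7. Applied to disjoint copies of $K_{d+1}$, it shows that the simple-graph bound in Theorem 2 is optimal apart from the constant 15.

We do not settle the $n/3+1$ conjecture for connected graphs of small minimum degree, or the conjecture on $G(n,p)$ for smaller $p$.

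## 2. Multistars: proof of Theorem 1

Write $\lambda_I=\sum_{i\in I}\lambda_i$, and let $(x)_k$ be the falling factorial. Stanley's formula [8], which is also the starting point of [1], says that the multistar of type $\lambda\vdash d$ satisfies
$$\mathbb E\,q^F=\frac1{(d+1)!}\sum_I(-1)^{|I|}(q+d-\lambda_I)_{d+1},$$
where $I$ runs over all sets of indices of parts.

Differentiate at $q=1$. The empty set contributes $H_{d+1}=\int_0^1(1-(1-t)^{d+1})\,dt/t$. A set with $\lambda_I=j\ge1$ contributes $(-1)^{|I|}$ times
$$(-1)^{j-1}\frac{(j-1)!\,(d+1-j)!}{(d+1)!}=-\int_0^1(-t)^j(1-t)^{d+1-j}\,\frac{dt}t .$$
Hence
$$M(\lambda)=\int_0^1\bigl(1-(1-t)B(t)\bigr)\frac{dt}t,\qquad B(t)=\prod_i\bigl((1-t)^{\lambda_i}-(-t)^{\lambda_i}\bigr).$$
The same product occurs in Boccara's count of factorizations into two long cycles [12].

Let $b$ be the number of even parts and put $\varepsilon=(-1)^b$. Then $B(1-t)=\varepsilon B(t)$. Folding the integral at $t=1/2$ and substituting $x=t/(1-t)$ gives
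$$M(\lambda)=\int_0^1\Bigl(1-\frac{Q_\lambda(x)}{(1+x)^{d+2}}\Bigr)\frac{dx}x,\qquad Q_\lambda(x)=(1+\varepsilon x^2)\prod_i\bigl(1-(-x)^{\lambda_i}\bigr).\tag{1}$$
We show that $Q_{\lambda^+}\le Q_\lambda\le Q_{\lambda^-}$ pointwise on $[0,1]$. We repeatedly use $(1-x^2)(1+x^a)\le1$ for $a\ge2$.

**Upper bound on $Q_\lambda$.** Let $J$ be the number of parts of $\lambda^-$, so that $d-3J\in\{0,2,4\}$. The number $j$ of odd parts of $\lambda$ satisfies $3j\le d$ and $j\equiv J\pmod2$. Thus $j\le J$. Put
$$S=(1+x^2)(1+x^3)^{J-1}\le Q_{\lambda^-}.$$

- If $j<J$, then $Q_\lambda\le S$.
- If $j=J$ and $\lambda$ has even parts, these form $(2)$, $(2,2)$ or $(4)$. One factor of $Q_\lambda$ in (1) is then $1-x^2$, so again $Q_\lambda\le S$.
- The only remaining partition other than $\lambda^-$ is $3^{J-2}5^2$. For it, use $(1+x^5)^2\le(1+x^3)(1+x^7)$.

**Lower bound on $Q_\lambda$.** We always have
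$$Q_\lambda\ge(1-x^2)^{2\lceil b/2\rceil}.\tag{2}$$
Write $d=2k$ or $d=2k+3$. In both cases $b\le k$.

- *$d=2k$, $k$ odd.* Here $Q_{\lambda^+}=(1-x^2)^{k+1}$, and (2) suffices.
- *$d=2k$, $k$ even.* Here $Q_{\lambda^+}=(1-x^2)^{k-1}(1-x^4)$, and (2) suffices if $b\le k-2$. Otherwise $\lambda$ is $2^k$ or $2^{k-2}4$, and these have the same $Q$.
- *$d=2k+3$, $k$ odd.* Here $Q_{\lambda^+}=(1-x^2)^{k+1}(1+x^3)$. Every other partition has $b\le k-1$, and (2) suffices.
- *$d=2k+3$, $k$ even.* Here $Q_{\lambda^+}=(1-x^2)^k(1+x^5)$, and (2) suffices if $b\le k-2$. Otherwise $\lambda$ is $\lambda^+$, $2^k3$ or $2^{k-2}4\,3$. The last two have $Q=(1-x^2)^k(1+x^2)(1+x^3)\ge Q_{\lambda^+}$.

**Asymptotics.** The polynomial $Q_\lambda$ has at most $d/2+1$ factors, each of the form $1\pm x^a$ with $a\ge2$. So on $[0,1]$,
$$Q_\lambda=1-a_2x^2+O\bigl(x^2+d\,x^3+d^2x^4(1+x)^{d/2}\bigr).$$
Subtract from (1) the same formula for the dipole. For fixed $j\ge1$ and $c>0$ we have $\int_0^1x^{j-1}(1+x)^{-cd}\,dx=O(d^{-j})$, so the error terms contribute $O(d^{-2})$. The main term follows from $\int_0^1x(1+x)^{-d-2}\,dx=\frac1{d(d+1)}+O(2^{-d})$. ∎

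## 3. Two tools

### Exploring a face

To *explore* from a dart $e$, follow its face and reveal values of the rotations only when they are needed. Stop when $e$ is selected again. The start at the tail of $e$ does not count as an arrival there. Revealing rotations one value at a time goes back to Stahl [7] and is also used in [2].

**Lemma 6.** Suppose the exploration arrives at $w$ for the $i$th time, where $i<d_w$. Given the past, the next dart is uniform in a set of $d_w-i$ darts leaving $w$. This set contains every dart leaving $w$ whose edge has not been traversed in either direction. It also contains $e$ if $w$ is the tail of $e$ and the edge of arrival has just been traversed for the first time.

*Proof.* The $i-1$ revealed values of $\pi_w$ divide the darts leaving $w$ into $d_w-i+1$ directed paths. We ask for the successor of the last element of one path. By symmetry, it is uniform among the first elements of the other paths.

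A dart of an untraversed edge forms a path by itself. If $w$ is the tail of $e$, then $e$ is the first element of its path. If the edge of arrival is new, the path being extended is a single dart other than $e$. ∎

### The multistar at a vertex

This reduction is from [1]. Fix a vertex $v$ of degree $d$, and fix all rotations except $\pi_v$. For a dart $e$ leaving $v$, follow its face until it first returns to $v$, and let $\phi(e)$ be the reverse of the returning dart. Then $\phi$ is a permutation of the darts leaving $v$, and it does not depend on $\pi_v$.

The faces through $v$ correspond to the cycles of $\pi_v\phi$. Their conditional expected number is therefore $M(\lambda)$, where $\lambda$ is the type of $\phi$.

Let $Y_v$ be the number of fixed points of $\phi$. By Theorem 1, $M(\lambda)=H_{d-Y_v}+O(1/(d-Y_v+1))$. Also $0\le H_d-H_{d-Y_v}\le Y_vH_d/d$ and $1/(d-Y_v+1)\le(Y_v+1)/d$. Hence
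$$\mathbb E\,\#\{\text{faces through }v\}=H_d+O\Bigl(\frac{(1+\mathbb EY_v)H_d}{d}\Bigr).\tag{3}$$

## 4. The degree bound

We divide each face among its vertices in proportion to a *mass*. The mass is chosen so that a face is unlikely to return to a vertex often without collecting much mass elsewhere.

### Proof of Theorem 2

**Step 1: masses and charges.** For a vertex $w$, let $k_w=\lfloor d_w/2\rfloor$ and define
$$\omega_w(i)=\begin{cases}1/(d_w-i)&1\le i\le k_w,\\ 1&i=k_w+1,\\ 0&i>k_w+1,\end{cases}\qquad g_w(r)=\sum_{i=1}^r\omega_w(i).$$
Then
$$0<g_w(r)\le2\quad(r\ge1),\qquad \frac{g_w(r)}r\le\frac1{d_w-r}\quad(1\le r\le k_w).\tag{4}$$
Let $r_w(f)$ be the number of visits of a face $f$ to $w$. The mass of $f$ is $g(f)=\sum_wg_w(r_w(f))$. The *charge* of $v$ is
$$C_v=\sum_f\frac{g_v(r_v(f))}{g(f)}.$$
Thus $F=\sum_vC_v$.

Fix $v$, and write $d=d_v$, $\mu=\mu_v$, $k=k_v$ and $D=d-1$. It suffices to prove
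$$\mathbb EC_v\le\frac\mu d\Bigl(\ln\frac{d^2}\mu+15\Bigr).\tag{5}$$
Since $C_v\le d$ and $1\le\mu\le d$, this holds for $d\le3$. Assume $d\ge4$.

For a dart $e$ leaving $v$, let $R$ be the number of visits of its face to $v$. Let $\tau$ be the mass which that face collects at vertices other than $v$. A face with $R$ visits to $v$ contains exactly $R$ darts leaving $v$, so
$$C_v=\sum_{e\text{ leaving }v}\xi_e,\qquad\xi_e=\frac{g_v(R)}{R\,(\tau+g_v(R))}.\tag{6}$$

**Step 2: a supermartingale.** Fix $e$ and $s\ge0$, and put $z=1+s/\mu$. Explore from $e$ with two counters $N$ and $\sigma$, both initially zero. Arrivals at $v$ change neither counter. On the $i$th arrival at a vertex $w\ne v$, add $\omega_w(i)$ to $\sigma$, reveal the next dart, and update $N$ as follows.

- If $i\le k_w$, add 1 to $N$ when the next dart leads to $v$.
- If $i=k_w+1$, add $\mu$ to $N$, whatever the next dart is.
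- If $i>k_w+1$, leave $N$ unchanged.

At the end, $\sigma=\tau$. Also $N\ge R$ at the end. Indeed, a face uses each dart at most once and at most $\mu$ darts lead from $w$ to $v$. So the second rule covers all returns from $w$ that the first rule does not count.

The process $Z=z^N\exp(-s\sigma)$ is a supermartingale starting at 1. In the first case, put $\omega=\omega_w(i)$. By Lemma 6, the next dart leads to $v$ with probability at most $\mu\omega$. So $Z$ is multiplied by a factor of conditional mean at most $(1+s\omega)\exp(-s\omega)\le1$. In the second case the factor is $(1+s/\mu)^\mu\exp(-s)\le1$. In all other steps it is 1.

The exploration has bounded length, so optional stopping applies. Let $Z_r$ be the value of $Z$ at the $r$th arrival at $v$. Then $\mathbb E[Z_r\mathbf 1_{R\ge r}]\le1$. For $r\le k$, Lemma 6 shows that the face closes at this arrival with conditional probability at most $1/(d-r)$. Hence the final value $Z_{\rm end}$ satisfies
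$$\mathbb E[Z_{\rm end}\mathbf 1_{R=r}]\le\frac1{d-r}\quad(r\le k),\qquad \mathbb EZ_{\rm end}\le1.$$
Since $\exp(-s\tau)\le z^{-R}Z_{\rm end}$, we obtain
$$\mathbb E[\exp(-s\tau)\mathbf 1_{R=r}]\le\frac{z^{-r}}{d-r}\quad(r\le k),\qquad\mathbb E[\exp(-s\tau)\mathbf 1_{R>k}]\le z^{-k-1}.\tag{7}$$

**Step 3: integration.** We combine (4) and (7) with the identities $1/x=\int_0^\infty\exp(-sx)\,ds$ and $\int_0^\infty z^{-r}ds=\mu/(r-1)$ for $r\ge2$.

For $R=1$ we have $g_v(1)=1/D$, so
$$\mathbb E[\xi_e\mathbf 1_{R=1}]\le\frac1{D^2}\int_0^\infty\frac{\exp(-s/D)}{1+s/\mu}\,ds\le\frac\mu{D^2}\ln\Bigl(1+\frac D\mu\Bigr).$$
The last step uses $1/(1+u)\le(1-\exp(-u))/u$ with $u=s/\mu$, followed by Frullani's integral.

For $2\le R\le k$, index the values of $R$ by $j=R-1$. Then
$$\mathbb E[\xi_e\mathbf 1_{2\le R\le k}]\le\sum_{j=1}^{k-1}\frac\mu{j(D-j)^2}
=\frac\mu{D^2}\sum_{j=1}^{k-1}\Bigl(\frac1j+\frac1{D-j}+\frac D{(D-j)^2}\Bigr)\le\frac\mu{D^2}(H_{D-1}+1).$$
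Here the numbers $j$ and $D-j$ are all distinct and lie in $[1,D-1]$. By convexity, the third terms sum to at most $D\int_{D/2}^Dx^{-2}dx=1$.

Finally,
$$\mathbb E[\xi_e\mathbf 1_{R>k}]\le\frac2{k+1}\cdot\frac\mu k\le\frac{8\mu}{d^2-1}.$$

Insert these three bounds in (6). Use $1+D/\mu\le2d/\mu$, $H_{D-1}\le\ln d+\gamma$ and $\ln2+\gamma+1<2.28$. This gives
$$\frac d\mu\,\mathbb EC_v\le\frac{d^2}{D^2}\Bigl(\ln\frac{d^2}\mu+2.28\Bigr)+\frac{8d^2}{d^2-1}
\le\ln\frac{d^2}\mu+\frac{2(2d-1)\ln d}{(d-1)^2}+\frac{2.28\,d^2}{(d-1)^2}+\frac{8d^2}{d^2-1}.$$
Each of the last three terms decreases in $d$. At $d=4$ their sum is below $2.16+4.06+8.54<15$. This proves (5). ∎

### Proof of Corollary 3

The function $(2\ln d+15)/d$ decreases for $d\ge1$ and is below $1/3$ at $d=71$. This gives parts 1 and 2, and the upper bound in part 3.

For the lower bound, assume $\delta\ge2$ and fix $v$. A fixed point of $\phi$ corresponds to a walk that leaves $v$ and returns along the same edge. Deleting that edge from the walk leaves a face of the induced embedding of $G-v$. Distinct fixed points give distinct faces, and the induced embedding is uniform. Hence $\mathbb EY_v\le\Phi(G-v)=O_\alpha(\ln n)$. Now (3) gives $\Phi(G)\ge\ln n-O_\alpha(1)$. ∎

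## 5. The sharp linear bound: proof of Theorem 4

We may assume that $G$ is connected. A tree has one face and at least two vertices, so the inequality is strict for trees. In any other graph, deleting a leaf preserves $\Phi$ and reduces $n$. We may therefore assume $\delta\ge2$.

Facial walks then never backtrack, and they never repeat a dart. So a face with at most three distinct vertices is a triangle. Let $F_3$ count the triangular faces, and let $\nu(f)$ be the number of distinct vertices of a face $f$. Then
$$F=\frac{F_3}4+\sum_vW_v,\qquad W_v=\sum_{f\ni v}\frac1{\max(4,\nu(f))}.$$

Fix $v$ of degree $d$. A face $f$ with $r$ visits to $v$ corresponds to a cycle of $\pi_v\phi$ on a set $A$ of $r$ darts. It contains $v$ and the heads of all darts in $A\cup\phi(A)$, and these heads are distinct. If $r<d$, then $\phi(A)\ne A$, since otherwise $A$ would be invariant under the $d$-cycle $\pi_v$. Thus $\nu(f)\ge r+2$ if $r<d$, and $\nu(f)\ge d+1$ if $r=d$.

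Put $h(1)=1/4$ and $h(r)=1/(r(r+2))$ for $r\ge2$. Let $R_e$ count the visits to $v$ of the face of $e$. We have shown that
$$W_v\le\sum_{e\text{ leaving }v}h(\min(R_e,d-1)).$$
By Lemma 6, for $r\le d-1$,
$$\Pr(R_e>r)\ge\prod_{i=1}^r\Bigl(1-\frac1{d-i}\Bigr)=\frac{d-1-r}{d-1}.$$
So $\min(R_e,d-1)$ stochastically dominates the uniform distribution on $\{1,\dots,d-1\}$. As $h$ is decreasing,
$$\mathbb EW_v\le\frac d{d-1}\sum_{r=1}^{d-1}h(r)=\frac23-\frac{2d-1}{6(d^2-1)}.$$

A directed cycle is a face with probability $\prod_u(d_u-1)^{-1}$, where $u$ runs over its vertices (see [1]). Each vertex $v$ lies in at most $\binom{d_v}2$ triangles. The AM–GM inequality therefore gives
$$\mathbb EF_3=\sum_{\text{triangles }uvw}\frac2{(d_u-1)(d_v-1)(d_w-1)}\le\sum_v\binom{d_v}2\frac2{3(d_v-1)^3}=\sum_v\frac{d_v}{3(d_v-1)^2}.$$
Combining the two estimates,
$$\Phi(G)\le\sum_v\Bigl(\frac23-\frac{(3d_v-1)(d_v-2)}{12(d_v-1)^2(d_v+1)}\Bigr)\le\frac{2n}3 .$$
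Equality forces $G$ to be a cycle. A cycle has two faces, so equality holds exactly for the triangle. ∎

## 6. Expanders

Let $P$ be the transition matrix of simple random walk on $G$.

**Theorem 7.** Fix $\kappa\ge2$. Let $G$ be a simple graph with $\delta\ge\ln^5n$ and all degrees at most $\kappa\delta$. Suppose that all but one of the eigenvalues of $P$, counted with multiplicity, have absolute value at most $1-1/\kappa$. Put $L=3\lceil3\kappa\ln n\rceil$. Then the expected number of faces of length greater than $L$ is
$$H_{2m}-H_L+O_\kappa(\ln^4n/\delta).$$

We fix a vertex $v$. We count the faces through $v$ by the multistar estimate (3), and the other faces by comparison with random walk.

*Proof.* Constants may depend on $\kappa$, and $n$ is large. Put
$$\rho(y)=\frac{d_y}{2m},\quad q=\rho(v),\quad\eta=\frac{\ln^3n}\delta,\quad b=\lceil\ln n\rceil,\quad K=L(b+1),\quad T=\lceil8\kappa n\ln n\rceil.$$
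We have $1/(\kappa n)\le\rho(y)\le\kappa/n$. We use three standard facts.

- For $t\ge L/3$, the spectral hypothesis gives $P^t(x,y)=(1+O(1/n))\rho(y)$.
- For $t\ge1$, every entry of $P^t$ is at most $1/\delta$.
- For $t\ge0$, every column sum of $P^t$ is at most $\kappa$, by reversibility.

Explore from a dart $e=X_0X_1$. Let $X_0,X_1,\dots$ be the vertices visited, and let $\Lambda$ be the length of the face. The event $\Lambda\ge t$ is determined by $X_0,\dots,X_t$. When it holds and $t\ge1$, call $(X_0,\dots,X_t)$ a *history* of length $t$. A history is *light* if no vertex occurs in it more than $K$ times.

**Step 1: local mixing.** *Given a light history of length $t$, the following hold for every vertex $y$.*

(a) $\Pr(\Lambda\ge t+L,\ X_{t+L}=y)\le(1+O(\eta))\rho(y)$.

(b) *With probability at least $(1-O(\eta))\rho(y)$, we have $X_{t+L}=y$, each of the $L$ steps uses a previously untraversed edge, and $X_{t+1},\dots,X_{t+L-1}\ne v$.*

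By Lemma 6, each of these $L$ transitions has probability at most $1+O(K/\delta)$ times its random-walk probability. Since $LK/\delta=O(\eta)$, this proves (a).

By the same lemma, a continuation using only new edges has at least its random-walk probability. Put $x=X_t$. For (b), it remains to bound the total random-walk probability of the $L$-step walks from $x$ to $y$ that violate a requirement. There are three kinds.

*The walk visits $v$ at time $j$, where $0<j<L$.* The probability is $P^j(x,v)P^{L-j}(v,y)=O(1/(n\delta))$.

*Step $j$ uses an edge of the history.* Let $U$ be the restriction of $P$ to those edges, in both directions. Its row and column sums are at most $2K/\delta$. One of $j-1$ and $L-j$ is at least $L/3$. Hence $(P^{j-1}UP^{L-j})(x,y)=O(K/(n\delta))$.

*Steps $i<j$ use the same edge.* The probability is
$$\sum P^{i-1}(x,u)\,P(u,w)\,P^{j-i-1}(w,u')\,P(u',w')\,P^{L-j}(w',y),$$
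summed over darts $uw$ and over $u'w'\in\{uw,wu\}$. One of the three exponents is at least $L/3$, and the corresponding factor is $O(1/n)$. If it is the second or third, bound $P(u',w')$ by $1/\delta$ and use $\sum_{uw} P^{i-1}(x,u)P(u,w)=1$. If it is the first, bound $P(u,w)$ by $1/\delta$ and use $\sum_{u'w'} P(u',w')P^{L-j}(w',y)\le\kappa$. In each case, bounding the remaining factor by 1 gives $O(1/(n\delta))$.

The total is $O((LK+L^2)/(n\delta))=O(\eta/n)$, which proves (b).

**Step 2: histories are light.** *With probability $1-O(n^{-10})$, every history of length at most $T$ is light.*

Fix $y$. For $1\le t\le T$, let $I_t$ be the event that the history of length $t$ is light, $\Lambda\ge t+L$, and $X_{t+L}=y$. This event is determined by time $t+L$. By (a), its conditional probability at time $t$ is at most $2\kappa/n$. So, within one residue class of $t$ modulo $L$, at least $b$ of these events occur with probability at most
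$$\binom{\lceil T/L\rceil}b\Bigl(\frac{2\kappa}n\Bigr)^b\le\frac{O(1)^b}{b!}.$$
This is smaller than any fixed negative power of $n$.

In the first history that is not light, some vertex $y$ occurs $K+1$ times. At least $Lb$ of these occurrences come after time $L$, so some residue class contains $b$ events $I_t$ that occur. A union bound over vertices and classes proves the claim.

**Step 3: faces avoiding $v$.** Suppose $X_1\ne v$, and define
$$\begin{aligned}
a_k&=\Pr(\Lambda\ge k;\ X_1,\dots,X_k\ne v),\\
h_k&=\Pr(\Lambda\ge k;\ X_1,\dots,X_{k-1}\ne v;\ X_k=v),\\
c_k&=\Pr(\Lambda=k;\ X_1,\dots,X_k\ne v).
\end{aligned}$$
Then $a_{k-1}-a_k=h_k+c_{k-1}$. For $L<k\le T$, apply Steps 1 and 2 at time $k-L$ with $y=v$. This gives
$$h_k=(1+O(\eta))\,q\,a_{k-L}+O(n^{-10}).\tag{8}$$

If $X_0=v$, then $c_k=0$. Otherwise apply Steps 1 and 2 with $y=X_0$. By Lemma 6, the next dart is then $e$ with probability at most $1/(d_y-K-L)$. On the event in (b), it is $e$ with probability at least $1/d_y$. Hence
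$$c_k=(1+O(\eta))\frac{a_{k-L}}{2m}+O(n^{-10})\qquad(X_0\ne v,\ L<k\le T).\tag{9}$$

In each of the first $2L$ random steps, any prescribed dart is chosen with conditional probability at most $2/\delta$. So $a_k=1-O(L/\delta)$ for $k\le2L$.

For $L+2\le k\le T$, (8) and (9) give $a_{k-1}-a_k=O(1/n)$. For $2L<k\le T$ it follows that $a_{k-L}=a_{k-1}+O(L/n)$, and then that $a_k=(1-q)a_{k-1}+O(\eta/n)$. Since $q\ge1/(\kappa n)$, iteration gives
$$a_k=(1-q)^k+O(\eta)\qquad(1\le k\le T).\tag{10}$$
By (8) we also have $a_k\le(1-q/2)a_{k-1}+O(n^{-10})$ for $L<k\le T$. Therefore $a_T=O(n^{-4})$.

The expected number of faces that avoid $v$ and are longer than $L$ is $\sum_e\sum_{k>L}c_k/k$. Here $e$ runs over the $2m(1-2q)$ darts not incident with $v$. The terms with $k>T$ contribute $O(mn^{-4})$. By (9) and (10), the total is
$$\sum_{k>L}\frac{(1-q)^k}k+O(\eta\ln n)=\ln\frac{2m}{d_v}-H_L+O(\eta\ln n).\tag{11}$$

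**Step 4: faces through $v$.** Let $e=vu$. Then $\phi(e)=e$ exactly when the first return to $v$ has the form $X_k=u$, $X_{k+1}=v$.

The values $k\le L$ have total probability $O(L/\delta)$. Each value $L<k\le T$ has probability $O(1/(n\delta))$, by (a), Step 2 and Lemma 6. The values $k>T$ have total probability at most $a_T$. Summing over $k$ and $e$ gives $\mathbb EY_v=O(\ln n)$. By (3), the expected number of faces through $v$ is $H_{d_v}+O(\eta)$.

Every face has length at least 3. For $3\le k\le L$, the event $\Lambda=k$ prescribes the two random steps to $X_k$ and $X_{k+1}$, so it has probability at most $4/\delta^2$. The expected number of faces through $v$ of length at most $L$ is therefore $O(L/\delta)$.

Adding (11), and using $H_{d_v}+\ln(2m/d_v)=H_{2m}+O(1/\delta)$, proves the theorem. ∎

## 7. Random and complete graphs: proof of Theorem 5

Let $d=np$ and $\theta=\sqrt{\ln n/d}$. Let $A$ be the adjacency matrix and $J$ the all-ones matrix.

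We use the matrix Bernstein inequality [9]. For independent centred symmetric $n\times n$ matrices $S_i$ with $\|S_i\|\le1$ and $\|\sum\mathbb ES_i^2\|\le d$, it states that
$$\Pr\Bigl(\bigl\|\textstyle\sum S_i\bigr\|\ge t\Bigr)\le2n\exp\bigl(-t^2/(2d+2t/3)\bigr).$$
Apply it to $A-\mathbb EA$, and apply Chernoff's bound to the degrees. With probability $1-O(n^{-2})$, all degrees are $(1+O(\theta))d$ and $\|A-pJ\|=O(\theta d)$. The complementary event contributes $o(1)$ to the expectation in Theorem 5, because $\Phi\le n$ by Theorem 4.

On the good event, $P$ is similar to the symmetric matrix $(A_{xy}/\sqrt{d_xd_y})$. This matrix is within $O(\theta)$ in norm of a symmetric matrix of rank one. So Theorem 7 applies with $\kappa=2$. The faces longer than $L$ contribute
$$\ln(n^2p)+\gamma-H_L+o(1)\tag{12}$$
to $\Phi(G)$, uniformly on the good event.

There are no faces of length 1 or 2. Let $3\le k\le L$. On the good event, a given closed walk of length $k$ is a face with probability at most $(\delta-k)^{-k}=O(d^{-k})$. A given directed $k$-cycle is a face with probability $(1+O(k\theta))d^{-k}$.

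**Faces that repeat a vertex.** For $j\ge1$, at most $k^{2j}n^{k-j}$ sequences of $k$ vertices have exactly $k-j$ distinct entries. A closed nonbacktracking walk with $k-j$ distinct vertices contains a cycle, so it uses at least $k-j$ distinct edges. It is therefore present in $G(n,p)$ with probability at most $p^{k-j}$. The mean contribution of these faces is
$$O\Bigl(\sum_{j\ge1}(k^2/d)^j\Bigr)=O(k^2/d).$$

**Faces that are cycles.** Let $N_k$ count the directed $k$-cycles of $G(n,p)$. Then $\mathbb EN_k=(1+O(k^2/n))\,d^k/k$.

Two independent uniform $k$-cycles of $K_n$ share exactly $i$ vertices with probability at most $(k^2/n)^i$. They then share at most $i$ edges, and none if $i\le1$. Hence
$$\frac{\operatorname{Var}N_k}{(\mathbb EN_k)^2}\le\sum_{i\ge2}\Bigl(\frac{k^2}{np}\Bigr)^i=O(k^4/d^2).$$
It follows that $\mathbb E\,|N_kd^{-k}-1/k|=O(k/d)$.

Summing over $3\le k\le L$, the faces of length at most $L$ contribute $\sum_{k=3}^L1/k=H_L-\frac32$, with mean absolute error $O(L\theta+L^3/d)=o(1)$. Adding (12) proves the theorem. The case $p=1$ is $K_n$. ∎
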